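\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\N}{\mathcal{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\osc}{\mathrm{osc}}
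\newcommand{\Inj}[1]{[n]^{#1}_{\mathrm{Inj}}}
\newcommand{\sn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
  \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\begin{document}

\title[A short proof of the Berry--Esseen bounds for random tensors]
{A short proof of the Berry--Esseen bounds\\ for exchangeable random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodos and Tyros bounded the Kolmogorov distance between a gaussian and a linear function
\[ \sum_{i\in[n]^d}\theta_iX_i \]
of a symmetric, exchangeable random tensor, by way of a combinatorial CLT for tensors of
arbitrary order. We give short proofs of both theorems, with smaller constants.

Both are deduced from one inequality: adding a function $R$ of degree at most $d$ to a
normalized linear permutation statistic changes its distribution function by at most a
third-moment term plus $4\sqrt d\,\|R\|_2$. The case $d=4$ of this inequality also yields
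Bolthausen's theorem, which the original proof quotes. The only outside result that we use
is the standard bound on the solution of Stein's equation.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

\section{Linear functions of exchangeable random tensors}\label{sec1}

\subsection{Setting}

Let $n,d$ be positive integers and $[n]\coloneqq\{1,\dots,n\}$. Elements of $[n]^d$ are
regarded as maps from $[d]$ to $[n]$, and the injective ones form the set $\Inj d$, of size
$(n)_d\coloneqq n(n-1)\cdots(n-d+1)$. We write $g\sqsubseteq i$ when $g$ is an initial segment
of $i$. The symbol $\|\cdot\|_p$ stands for the $L_p$ norm of a random variable, $\Phi$ for the
standard normal distribution function, and
$d_K(U,V)\coloneqq\sup_z|\Pp(U\le z)-\Pp(V\le z)|$ for the Kolmogorov distance.

Following Dodos and Tyros \cite{DT}, we take $n\ge2d$ and consider a random tensor
$\bX=\langle X_i:i\in[n]^d\rangle$ and a real tensor $\bth=\langle\theta_i:i\in[n]^d\rangle$
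subject to three hypotheses.
\begin{enumerate}
\item[($\mathcal A1$)] Each $X_i$ has mean zero, variance at most $1$ and a finite third moment.
\item[($\mathcal A2$)] $X_i$ is unchanged when the coordinates of $i$ are permuted, and $X_i=0$
for $i\notin\Inj d$. For each $\pi$ in the symmetric group $\Sn$, the tensor
$\bX_\pi\coloneqq\langle X_{\pi\circ i}:i\in[n]^d\rangle$ has the law of $\bX$.
\item[($\mathcal A3$)] $\theta_i$ is unchanged when the coordinates of $i$ are permuted, and
$\theta_i=0$ for $i\notin\Inj d$.
\end{enumerate}
The problem is to compare $\langle\bth,\bX\rangle\coloneqq\sum_i\theta_iX_i$ with
$\N(0,\sigma^2)$, where $\sigma^2\coloneqq\mathrm{Var}(\langle\bth,\bX\rangle)$.

\subsection{The parameters}

For $0\le s\le d$, the \emph{$s$-th marginal} of $\bth$ and the corresponding seminorm are
\[ \bth^{(s)}(g)\coloneqq\sum_{g\sqsubseteq i\in[n]^d}\theta_i\quad(g\in[n]^s),\qquad
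\sn{\bth}_s\coloneqq\Big(\sum_{g\in[n]^s}\bth^{(s)}(g)^2\Big)^{1/2}. \]
We abbreviate $t_j\coloneqq\bth^{(1)}(j)$ and $T\coloneqq\sum_jt_j$, so that $\sn{\bth}_0=|T|$.

By ($\mathcal A2$), for $i,j\in\Inj d$ the number $\E[X_iX_j]$ depends only on
$s=|\mathrm{Im}(i)\cap\mathrm{Im}(j)|$. Call it $\delta_s$, note that $|\delta_s|\le1$, and put
\[ \Sigma_s\coloneqq\sum_{m=0}^s\binom sm(-1)^{s-m}\delta_m,\qquad
\Sigma_s^+\coloneqq\max\{\Sigma_s,0\},\qquad K\coloneqq\E\big[|X_{(1,\dots,d)}|^3\big]. \]
Finally, let $Y_j\coloneqq n^{1-d}\sum_{i(1)=j}X_i$ and $\overline Y\coloneqq\frac1n\sum_jY_j$,
and put
\[ \osc(\bX)\coloneqq\Big\|\frac1n\sum_{j=1}^nY_j^2-\delta_1\Big\|_1,\qquad
B\coloneqq\|\overline Y\|_2^2=\Big\|\frac1{n^d}\sum_{i\in[n]^d}X_i\Big\|_2^2. \]

\subsection{The main theorem}

The following is \cite[Theorem 1.4]{DT}.

\begin{thm}[Dodos/Tyros]\label{t:DT}
Assume $(\mathcal A1)$--$(\mathcal A3)$ and $\sn{\bth}_1=1$. Let
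$\kappa\coloneqq20d^318^d(2d)!$, and suppose that for some $\alpha\in(0,1)$,
\begin{equation}\label{e:nondeg}
\delta_1\ge\max\big\{\osc(\bX)^\alpha,\ B^\alpha,\ (\kappa/n)^\alpha\big\}.
\end{equation}
Then $d_K\big(\langle\bth,\bX\rangle,\N(0,\sigma^2)\big)\le E_1+E_2+E_3$, where
\begin{align*}
E_1&\coloneqq5\,\osc(\bX)^{1-\alpha}+5|\delta_0|^{1-\alpha}
+\Big|\frac{\delta_0}{d^2\delta_1}\big(\sn{\bth}_0^2-1\big)\Big|
+\frac{6\kappa}{n^{1-\alpha}}+4\,\frac{\sn{\bth}_0^2}n,\\
E_2&\coloneqq2^{36}\frac K{\delta_1^{3/2}}\sum_{j=1}^n|t_j|^3,\\
E_3&\coloneqq\frac{3\kappa}{d\sqrt{\delta_1}}\sum_{s=2}^d\binom ds\sqrt{s!}\,
\sqrt{\Sigma_s+\frac{16d^22^d}n}\ \sn{\bth}_s.
\end{align*}
\end{thm}

Our argument gives the following sharper form, in which neither $\alpha$ nor $\kappa$ appears.
Theorem~\ref{t:DT} is read off from it in Subsection~\ref{ss:end}.

\begin{thm}\label{t:sharp}
Assume $(\mathcal A1)$--$(\mathcal A3)$, $\sn{\bth}_1=1$ and $\delta_1\ge4d^2/n$. Then
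\begin{align*}
d_K\big(\langle\bth,\bX\rangle,\N(0,\sigma^2)\big)\le{}&
\frac{2\,\osc(\bX)+4B}{\delta_1}+\frac{|\delta_0|\,|T^2-1|}{d^2\delta_1}+\frac{4T^2}n
+2^{20}\frac K{\delta_1^{3/2}}\sum_{j=1}^n|t_j|^3\\
&+\frac{10}{\sqrt{d\,\delta_1}}
\Big(\sum_{s=2}^d\binom ds^2s!\,\Sigma_s^+\,\sn{\bth}_s^2\Big)^{1/2}.
\end{align*}
\end{thm}

\section{Main tool: a combinatorial CLT with a low-degree remainder}\label{sec2}

\subsection{Permutation statistics}

From now on $\pi$ is uniformly distributed on $\Sn$. A tensor
$\bxi\colon[n]^s\times[n]^s\to\R$ is called \emph{Hoeffding} if summing it over any one of its
$2s$ coordinates, the others being fixed, gives zero. For $s=1$ this is a matrix with zero row
and column sums, and we attach to it
\begin{equation}\label{e:L}
L\coloneqq\sum_{j=1}^n\bxi\big(j,\pi(j)\big),\qquad
\Lambda\coloneqq\sum_{j,p=1}^n|\bxi(j,p)|^3.
\end{equation}

\subsection{Earlier results}

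Asymptotic normality of $L$ goes back to Wald/Wolfowitz \cite{WW} and Hoeffding \cite{Ho}.
When $L$ has variance $1$, Bolthausen \cite{Bo} proved that
$d_K(L,\N(0,1))\le C_1\Lambda/n$ for an absolute constant $C_1\ge1$, and Chen/Fang \cite{CF}
obtained $C_1=451$. Barbour/Chen \cite{BC} allowed an additional term of order two. The second
main result of \cite{DT} allows terms of every order.

\begin{thm}[Dodos/Tyros]\label{t:W}
Let $n\ge4d^2$. For $s\in[d]$ let $\bxi_s\colon[n]^s\times[n]^s\to\R$ be Hoeffding, and let
$\beta_s\coloneqq\sum_{i,p}\bxi_s(i,p)^2$. If $\beta_1=n-1$, then the statistic
$W\coloneqq\sum_{s=1}^d\sum_{i\in\Inj s}\bxi_s(i,\pi\circ i)$ satisfies
\[ d_K\big(W,\N(0,1)\big)\le\frac{2^{10}}n\sum_{j,p=1}^n|\bxi_1(j,p)|^3
+12\sqrt d\,(2d)!\sum_{s=2}^d\sqrt{\frac{\beta_s}{n^s}}. \]
\end{thm}

The constants above are the ones that we prove. In \cite[Theorem 2.2]{DT} they are $2^{18}C_1$
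and $5d^2e^d(2d)!$, both of which are larger.

\subsection{Remainders of low degree}

A function on $\Sn$ has \emph{degree at most $d$} if it is a linear combination of the
indicators
\[ e_{i,p}(\pi)\coloneqq\one_{[\pi\circ i=p]}\qquad(i,p\in[n]^d). \]
Repeating coordinates shows that this class grows with $d$. Theorems~\ref{t:sharp} and
\ref{t:W} are two applications of the next result.

\begin{thm}\label{t:low}
Let $n\ge2$, let $\bxi$ be a Hoeffding matrix with $\sum_{j,p}\bxi(j,p)^2=n-1$, and let
$L,\Lambda$ be as in \eqref{e:L}. If $R\colon\Sn\to\R$ has degree at most $d$, then
\[ d_K\big(L+R,\N(0,1)\big)\le2^{10}\frac\Lambda n+4\sqrt d\,\|R\|_2. \]
\end{thm}

\subsection{Comparison with the original proof}

The proof in \cite{DT} rewrites $\langle\bth,\bX_\pi\rangle$, for fixed $\bX$, as a statistic
of the form $W$. It then bounds each term of $W$, and the change of each term under a random
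transposition, through a partial order on set partitions. Finally it applies the concentration
method of \cite{BC} and quotes Bolthausen's theorem. Three observations shorten this route.
\begin{enumerate}
\item[(1)] The change of a remainder under a random transposition is controlled by its degree
and its $L_2$ norm (Lemma~\ref{l:deg}). So the remainder need not have any special form.
\item[(2)] For Theorem~\ref{t:DT} it is therefore enough to subtract from $\bth$ an additive
tensor with the same first marginal. What is left is again a linear function of $\bX$, whose
variance is known exactly. The decomposition of \cite[Section 9]{DT} and the partition
estimates of \cite[Section 5]{DT} are not needed.
\item[(3)] Once the swapped positions and values are fixed, the zero-bias coupling perturbs $L$
by a function of degree at most $4$. So the inequality that removes $R$ also proves
Bolthausen's theorem, with no induction.
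\end{enumerate}
A second moment computation survives only in the proof of Theorem~\ref{t:W}.

Several ingredients are borrowed. Proposition~\ref{p:conc} follows the concentration argument
of Barbour/Chen \cite{BC}, as presented in \cite[Appendix A]{DT}; its counterpart for
independent variables is due to Chen/Shao \cite{CS}. Conditioning on $\bX$ after permuting it at
random, and treating the conditional mean to second order, are ideas of \cite{DT}. Other sources
are indicated where they are used.

\part{The combinatorial CLT}

\section{Random transpositions}\label{sec3}

\subsection{The Dirichlet form}

Let $n\ge2$, and let $\tau$ be a uniformly random transposition, independent of $\pi$. For
$F\colon\Sn\to\R$ we write $F$ for $F(\pi)$ and $F'$ for $F(\pi\circ\tau)$. Define
\[ \Delta F(\pi)\coloneqq\frac1n\sum_\tau\big(F(\pi)-F(\pi\circ\tau)\big), \]
where the sum is over all $\binom n2$ transpositions. The pair $(\pi,\pi\circ\tau)$ is
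exchangeable, and so
\[ \En(F,G)\coloneqq\frac{n-1}4\,\E\big[(F-F')(G-G')\big]=\E[G\,\Delta F]. \]
In particular, $\Delta$ is self-adjoint.

The next lemma is known, with $d$ in place of $2d$, from the spectrum computed by
Diaconis/Shahshahani \cite{DS}; see \cite[Lemma 23]{FOW}. The weaker form needs no
representation theory.

\begin{lem}\label{l:deg}
If $R$ has degree at most $d$, then $\En(R,R)\le2d\,\|R\|_2^2$.
\end{lem}

\begin{proof}
We have $\Delta e_{i,p}=\frac1n\sum_\tau(e_{i,p}-e_{\tau\circ i,p})$, and $\tau\circ i\ne i$
for at most $dn$ transpositions. Thus $\Delta e_{i,p}$ is a combination of the indicators
$e_{j,p}$ whose coefficients have absolute sum at most $2d$. It follows that $\Delta$ preserves
the space of functions of degree at most $d$, and that each $F$ in this space satisfies
$\|\Delta^mF\|_\infty\le C_F(2d)^m$ for all $m$. Hence the eigenvalues of the self-adjoint
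operator $\Delta$ on this space are at most $2d$.
\end{proof}

\subsection{Linear statistics}

Let $\bxi$ be a Hoeffding matrix, let $L,\Lambda$ be as in \eqref{e:L}, and put
$D\coloneqq L-L'$. Clearly $\E[L]=0$. For $v=(j,k,p,q)\in[n]^4$ set
\[ D_v\coloneqq\bxi(j,p)+\bxi(k,q)-\bxi(j,q)-\bxi(k,p). \]
If $\tau=(j\ k)$, with $(j,k)$ uniform on $\Inj2$, then $D=D_v$ for $v=(j,k,\pi(j),\pi(k))$,
and this $v$ is uniform on $\Inj2\times\Inj2$. Since the row and column sums of $\bxi$ vanish,
we have $\Delta L=L$ and $\sum_vD_v^2=4n^2\sum\bxi(j,p)^2$. Also, $D_v=0$ if $j=k$ or $p=q$.
Therefore, for every $G\colon\Sn\to\R$,
\begin{equation}\label{e:ibp}
\E[LG]=\En(L,G),\qquad\E[L^2]=\frac{n-1}4\,\E[D^2]=\frac1{n-1}\sum_{j,p=1}^n\bxi(j,p)^2.
\end{equation}
In the rest of this section and in the next one we assume that $\E[L^2]=1$, and we set
$\gamma\coloneqq\frac{n-1}4\,\E\big[|D|^3\big]$. Each of the four terms of $D_v$ is, up to sign,
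a uniformly random entry of $\bxi$. Minkowski's inequality and the bound $\|D\|_3\ge\|D\|_2$
thus give
\begin{equation}\label{e:gamma}
\frac2{\sqrt{n-1}}\le\gamma\le16\,\frac\Lambda n.
\end{equation}

\subsection{Removing the remainder}

The following estimate will be used twice.

\begin{prop}\label{p:conc}
If $R$ has degree at most $d$, then $d_K(L+R,L)\le4\gamma+4\sqrt d\,\|R\|_2$.
\end{prop}

\begin{proof}
We may assume that $\gamma<1/4$, so that $n>65$ by \eqref{e:gamma}. Let
$h(x)\coloneqq|x|\min\{|x|,\gamma\}$ and $h_\tau\coloneqq h\big(L(\pi)-L(\pi\circ\tau)\big)$, and
put
\[ \eta\coloneqq\frac{n-1}4\,\E[h(D)\,|\,\pi]=\frac1{2n}\sum_\tau h_\tau. \]
Since $x^2-|x|^3/(4\gamma)\le h(x)\le x^2$, we have $\frac34\le\E[\eta]\le1$.

To bound the variance of $\eta$ we separate disjoint from overlapping transpositions, as in
\cite[Section 2]{CF}. For $\tau=(j\ k)$, the variable $h_\tau$ is a nonnegative function of
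$(\pi(j),\pi(k))$. So if $\tau,\tilde\tau$ are disjoint, comparing the joint law of the four
values of $\pi$ with the product law gives
\[ \E[h_\tau h_{\tilde\tau}]\le\frac{((n)_2)^2}{(n)_4}\,\E[h_\tau]\,\E[h_{\tilde\tau}],
\qquad\text{where}\quad\frac{((n)_2)^2}{(n)_4}\le1+\frac8{n-1}\le1+2\gamma^2. \]
For the other pairs we use $h_\tau h_{\tilde\tau}\le(h_\tau^2+h_{\tilde\tau}^2)/2$. Each $\tau$
meets at most $2n$ transpositions, and
$\sum_\tau\E[h_\tau^2]\le\binom n2\gamma^2\,\E[D^2]=2n\gamma^2$. Altogether
$\E[\eta^2]\le(1+2\gamma^2)\E[\eta]^2+\gamma^2$, whence $\mathrm{Var}(\eta)\le3\gamma^2$.
Consequently, for every event $A$,
\begin{equation}\label{e:eta}
\E[\eta\one_A]\ge\tfrac34\,\Pp(A)-2\gamma.
\end{equation}

Now fix $z\in\R$ and take $A\coloneqq[\,|L-z|\le|R|\,]$. Outside $A$ the events $[L+R\le z]$
and $[L\le z]$ agree, so it suffices to bound $\Pp(A)$. For $r\ge0$ let $\varphi_r(x)$ be the
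point of $[-r-\gamma,r+\gamma]$ nearest to $x-z$, and put $G\coloneqq\varphi_{|R|}(L)$. Then
\[ G-G'=\big(\varphi_{|R|}(L)-\varphi_{|R|}(L')\big)
+\big(\varphi_{|R|}(L')-\varphi_{|R'|}(L')\big). \]
The product of $D$ with the first bracket is nonnegative, because $\varphi_r$ is nondecreasing.
On $A$ this product is at least $h(D)$, because $\varphi_{|R|}$ then has slope $1$ on
$[L-\gamma,L+\gamma]$. The second bracket is at most $|R-R'|$ in absolute value. By
\eqref{e:ibp}, the Cauchy--Schwarz inequality and $\En(L,L)=1$, we get
\[ \E[\eta\one_A]-\En(R,R)^{1/2}\le\En(L,G)=\E[LG]\le\gamma+\|R\|_2. \]
With \eqref{e:eta} and Lemma~\ref{l:deg}, this gives
$\frac34\Pp(A)\le3\gamma+(1+\sqrt{2d})\|R\|_2\le3\gamma+3\sqrt d\,\|R\|_2$.
\end{proof}

\section{Proof of Theorem \ref*{t:low}}\label{sec4}

By Proposition~\ref{p:conc} and \eqref{e:gamma}, and since $38\cdot16\le2^{10}$, it remains to
show that
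\begin{equation}\label{e:Bolt}
d_K\big(L,\N(0,1)\big)\le34\gamma.
\end{equation}
This is a form of Bolthausen's theorem. The coupling below is the usual one for this problem
\cite{Bo,Go}, and the identity \eqref{e:zero} is the zero-bias identity of Goldstein/Reinert
\cite{GR}. For independent summands, zero biasing is combined with a concentration inequality
in \cite[Section 2.3]{Ch}.

\subsection{Prescribing two values of $\pi$}

Given $v=(j,k,p,q)\in\Inj2\times\Inj2$, set
\[ a\coloneqq\pi^{-1}(p),\quad b\coloneqq\pi^{-1}(q),\quad
\tau_1\coloneqq(j\ a),\quad\tau_2\coloneqq\big(k\ \tau_1(b)\big),\quad
\pi_v\coloneqq\pi\circ\tau_1\circ\tau_2, \]
where $(x\ x)$ is the identity. We need three properties.
\begin{enumerate}
\item[($\mathcal C1$)] For fixed $v$, the permutation $\pi_v$ is uniform among those that send
$j$ to $p$ and $k$ to $q$.
\item[($\mathcal C2$)] For fixed $v$, the function $\pi\mapsto L(\pi_v)-L(\pi)$ has degree at
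most $4$.
\item[($\mathcal C3$)] If $v$ is uniform and independent of $\pi$, then
$\|L(\pi_v)-L(\pi)\|_3\le2\|D\|_3$.
\end{enumerate}
For ($\mathcal C1$), condition on $(a,b)$. Then $\tau_1\circ\tau_2$ is a fixed permutation that
sends $j$ to $a$ and $k$ to $b$. Composing with it maps the permutations with $a\mapsto p$,
$b\mapsto q$ bijectively onto those with $j\mapsto p$, $k\mapsto q$.

For ($\mathcal C2$), note that $\tau_1$ and $\tau_2$ move only points of $\{j,k,a,b\}$. So the
function is determined by the quadruple $(a,b,\pi(j),\pi(k))$. Each level set of this quadruple
is described by prescribing $\pi$ at four points.

For ($\mathcal C3$), note that $(j,k,a,b)$ is uniform on $\Inj2\times\Inj2$ and independent of
$\pi$. Hence each of $\pi$ and $\pi\circ\tau_1$ is uniform and independent of
$(\tau_1,\tau_2)$. By symmetry, each of $\tau_1,\tau_2$ is a uniform transposition given that it
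is not the identity. So each of the two steps changes $L$ by at most $\|D\|_3$ in $L_3$ norm.

\subsection{Proof of \eqref{e:Bolt}}

Fix $z\in\R$. By \cite[Lemmas 2.2 and 2.3]{CGS}, there is an absolutely continuous function $f$
with
\[ f'(x)-xf(x)=\one_{[x\le z]}-\Phi(z),\qquad|f|\le1,\qquad|f'|\le1. \]
Take $v$ uniform on $\Inj2\times\Inj2$ and $u$ uniform on $[0,1]$, with $v,u,\pi$ independent.
Set
\[ w\coloneqq\frac{n-1}4\,D_v^2,\qquad R_{v,u}(\pi)\coloneqq L(\pi_v)-L(\pi)-uD_v,\qquad
L^*\coloneqq L+R_{v,u}. \]
By \eqref{e:ibp} we have $\E[w]=1$ and
\begin{equation}\label{e:zero}
\E[Lf(L)]=\frac{n-1}4\,\E\big[D\big(f(L)-f(L-D)\big)\big]
=\frac{n-1}4\,\E\big[D^2f'(L-uD)\big]=\E[wf'(L^*)].
\end{equation}
The last equality follows by conditioning on the two swapped positions and their images under
$\pi$, and using ($\mathcal C1$). As $w$ is independent of $L$, the left-hand side equals
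$\E[wLf(L)]$. Stein's equation therefore turns \eqref{e:zero} into
\begin{equation}\label{e:stein}
\E\big[w\big(\one_{[L^*\le z]}-\Phi(z)\big)\big]=\E\big[w\big(Lf(L)-L^*f(L^*)\big)\big].
\end{equation}
Condition on $(v,u)$, and let $r(v,u)$ be the $L_2$ norm of $R_{v,u}$ as a function of $\pi$.
By ($\mathcal C2$) and Proposition~\ref{p:conc} with $d=4$,
\[ \big|\Pp(L^*\le z\,|\,v,u)-\Pp(L\le z)\big|\le4\gamma+8r(v,u). \]
On the other hand, $|Lf(L)-L^*f(L^*)|\le(1+|L|)\,|R_{v,u}|$, and this has conditional
expectation at most $2r(v,u)$. So \eqref{e:stein} yields
\[ |\Pp(L\le z)-\Phi(z)|\le4\gamma+10\,\E[w\,r(v,u)]. \]
By Jensen's inequality and ($\mathcal C3$), we have
$\|r(v,u)\|_3\le\|L^*-L\|_3\le3\|D\|_3$. H\"older's inequality now gives
$\E[w\,r(v,u)]\le\frac{n-1}4\|D\|_3^2\cdot3\|D\|_3=3\gamma$. This proves \eqref{e:Bolt}, and
with it Theorem~\ref{t:low}.\qed

\section{Proof of Theorem \ref*{t:W}}\label{sec5}

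Let $\Xi_s\coloneqq\sum_{i\in\Inj s}\bxi_s(i,\pi\circ i)$. The sum $\Xi_2+\dots+\Xi_d$ has
degree at most $d$, so Theorem~\ref{t:W} follows from Theorem~\ref{t:low} and the next lemma.
The cancellation behind the lemma is that of \cite[Section 5]{DT}. Here it is organized by the
standard identity \eqref{e:sign}, a form of M\"obius inversion for set partitions. This section
is not used in Part~\ref{part3}.

\begin{lem}
If $n\ge4s^2$, then $\|\Xi_s\|_2\le3\,(2s)!\sqrt{\beta_s/n^s}$.
\end{lem}

\begin{proof}
Let $\mu$ be a matching with $r$ edges between two copies of $[s]$. Identifying matched points
produces a set $V_\mu$ of size $2s-r$, and a map $x\colon V_\mu\to[n]$ restricts on the two
copies to $x',x''\in[n]^s$. Every pair of elements of $\Inj s$ equals $(x',x'')$ for exactly one
$\mu$ and one injective $x$. Since $\pi\circ x$ is then a uniformly random injection,
\begin{equation}\label{e:match}
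\E[\Xi_s^2]=\sum_\mu\frac1{(n)_{2s-r}}\sum_{\substack{x,y\colon V_\mu\to[n]\\
\text{injective}}}\bxi_s(x',y')\,\bxi_s(x'',y'').
\end{equation}
The group of permutations $g$ of $V_\mu$ with $x\circ g=x$ is trivial if $x$ is injective, and
contains a transposition otherwise. Hence
\begin{equation}\label{e:sign}
\one_{[x\text{ is injective}]}=\sum_g\mathrm{sgn}(g)\,\one_{[x\circ g=x]}.
\end{equation}
So the inner sum in \eqref{e:match} is a signed sum of the $((2s-r)!)^2$ quantities
\[ Q(g_1,g_2)\coloneqq\sum_{x\circ g_1=x}\ \sum_{y\circ g_2=y}\bxi_s(x',y')\,\bxi_s(x'',y''). \]

If $g_1$ or $g_2$ fixes an unmatched point, then one coordinate of one factor is summed freely,
and $Q(g_1,g_2)=0$. Otherwise, at most $(s-r)/2$ cycles of $g_1$ avoid the first copy of $[s]$,
because such cycles have length at least $2$ and lie among the $s-r$ unmatched points of the
second copy. Thus each value of $x'$ comes from at most $n^{(s-r)/2}$ maps $x$ with
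$x\circ g_1=x$. The same holds for $x''$, $y'$ and $y''$, and the Cauchy--Schwarz inequality
gives $|Q(g_1,g_2)|\le n^{s-r}\beta_s$.

There are $((s)_r)^2/r!$ matchings with $r$ edges. Moreover $(s)_r\,(2s-r)!\le(2s)!$, and
$(n)_m\ge n^m\big(1-\binom m2/n\big)\ge n^m/2$ for $m\le2s$. Therefore
\[ \E[\Xi_s^2]\le\sum_{r=0}^s\frac{((2s)!)^2}{r!}\cdot\frac{2n^{s-r}\beta_s}{n^{2s-r}}
\le2e\,((2s)!)^2\,\frac{\beta_s}{n^s}.\qedhere \]
\end{proof}

\part{Proofs of Theorems \ref*{t:DT} and \ref*{t:sharp}}\label{part3}

\section{Preparatory estimates}\label{sec6}

Throughout this part, $\bX$ and $\bth$ satisfy ($\mathcal A1$)--($\mathcal A3$), with
$\sn{\bth}_1=1$ and $\delta_1\ge4d^2/n$. Since $\delta_1\le1$, we have $n\ge4d^2$.

\subsection{The variance}

The first lemma is \cite[Proposition 1.2]{DT}, with a direct proof.

\begin{lem}\label{l:var}
If $\bphi$ satisfies $(\mathcal A3)$, then
$\|\langle\bphi,\bX\rangle\|_2^2=\sum_{s=0}^d\binom ds^2s!\,\Sigma_s\,\sn{\bphi}_s^2$.
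\end{lem}

\begin{proof}
By binomial inversion, $\delta_m=\sum_s\binom ms\Sigma_s$. In other words, for $i,j\in\Inj d$
the number $\E[X_iX_j]$ is the sum of $\Sigma_{|H|}$ over all
$H\subseteq\mathrm{Im}(i)\cap\mathrm{Im}(j)$. Hence
\[ \|\langle\bphi,\bX\rangle\|_2^2=\sum_{s=0}^d\Sigma_s\sum_{|H|=s}
\Big(\sum_{\mathrm{Im}(i)\supseteq H}\phi_i\Big)^2. \]
The innermost sum equals $(d)_s\,\bphi^{(s)}(g)$ for each of the $s!$ orderings $g$ of $H$, and
$((d)_s)^2/s!=\binom ds^2s!$.
\end{proof}

\subsection{The additive part of $\bth$}

Put $a_j\coloneqq t_j-T/n$, so that $\sum_ja_j=0$ and $\sum_ja_j^2=1-T^2/n$. Define
\begin{equation}\label{e:psi}
\psi_i\coloneqq\frac T{(n)_d}+\frac1{(n-2)_{d-1}}\sum_{r=1}^da_{i(r)}\qquad(i\in\Inj d),
\end{equation}
let $\psi_i\coloneqq0$ for all other $i$, and set $\brho\coloneqq\bth-\bpsi$. This is the first
step of the Hoeffding decomposition for sampling without replacement (see \cite{BG}), applied to
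the coefficients.

\begin{lem}\label{l:rho}
We have $\|\langle\brho,\bX\rangle\|_2^2\le\sum_{s=2}^d\binom ds^2s!\,\Sigma_s^+\,\sn{\bth}_s^2$.
\end{lem}

\begin{proof}
If $d=1$, then $\brho=0$, so let $d\ge2$. As $\sum_{k\ne j}a_k=-a_j$, the sum of
$\sum_ra_{i(r)}$ over the injective $i$ with $i(1)=j$ is
\[ \big((n-1)_{d-1}-(d-1)(n-2)_{d-2}\big)\,a_j=(n-2)_{d-1}\,a_j. \]
Hence $\bpsi^{(1)}(j)=T/n+a_j=t_j$. So $\brho^{(1)}=0$, and
$\sn{\brho}_0=\sn{\brho}_1=0$.

Let $2\le s\le d$ and $g\in\Inj s$. Sum \eqref{e:psi} over the injective extensions of $g$, and
use $\sum_{k\notin\mathrm{Im}(g)}a_k=-\sum_{r\le s}a_{g(r)}$. This gives
$\bpsi^{(s)}(g)=c_0+c_1\sum_{r\le s}a_{g(r)}$, with $c_0,c_1$ independent of $g$. The tensor
$\brho^{(s)}$ is symmetric, is supported on $\Inj s$ and has zero first marginal, so it is
orthogonal to $\bpsi^{(s)}$. By Pythagoras, $\sn{\brho}_s\le\sn{\bth}_s$. Now apply
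Lemma~\ref{l:var} to $\brho$.
\end{proof}

\subsection{The average entry}

Let $\overline X$ be the average of $X_i$ over $i\in\Inj d$.

\begin{lem}\label{l:mean}
We have $B\le\|\overline X\|_2^2\le2B$ and $\|\overline X\|_2^2\le|\delta_0|+2d^2\delta_1/n$.
\end{lem}

\begin{proof}
The first claim holds because $\overline Y=n^{-d}(n)_d\,\overline X$ and
$7/8\le n^{-d}(n)_d\le1$. Next, $\|\overline X\|_2^2=\E[\delta_N]$, where $N$ is the size of the
intersection of two independent uniform $d$-element subsets of $[n]$. By the union bound,
$\Pp(N\ge1)\le d^2/n$ and $\Pp(N\ge2)\le d^4/n^2\le d^2\delta_1/n$.
\end{proof}

\subsection{Comparing gaussians}

Let $a\ge0$, $b>0$ and $z\in\R$, and let $M$ be a random variable with mean zero. Then
(compare \cite[Lemmas 10.1 and 10.2]{DT})
\begin{gather}
d_K\big(\N(0,a^2),\N(0,b^2)\big)\le\frac12\Big|\frac ab-1\Big|
\le\frac12\Big|\frac{a^2}{b^2}-1\Big|,\label{e:g1}\\
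\Big|\E\Big[\Phi\Big(\frac{z-M}b\Big)\Big]-\Phi\Big(\frac zb\Big)\Big|
\le\frac{\|M\|_2^2}{8b^2}.\label{e:g2}
\end{gather}
Indeed, $\Phi$ is concave on $[0,\infty)$, so $0\le\Phi(x)-\Phi(rx)\le(1-r)/2$ for $x\ge0$ and
$0\le r\le1$. Taking $r=\min\{a,b\}/\max\{a,b\}$ gives \eqref{e:g1}. Taylor's formula and
$|\Phi''|\le1/4$ give \eqref{e:g2}.

\section{Proofs of the main estimates}\label{sec7}

\subsection{Proof of Theorem \ref{t:sharp}}

We may assume that $T^2\le n/4$, since otherwise the bound exceeds $1$. Take $\pi$ independent
of $\bX$. Then $S\coloneqq\langle\bth,\bX_\pi\rangle$ has the law of $\langle\bth,\bX\rangle$.
By \eqref{e:psi}, the symmetry of $\bX$ and $\sum_ja_j=0$, we have $S=M+L+R$, where
\[ M\coloneqq T\,\overline X,\qquad
L\coloneqq c\sum_{j=1}^na_j\big(Y_{\pi(j)}-\overline Y\big),\qquad
R\coloneqq\langle\brho,\bX_\pi\rangle,\qquad c\coloneqq\frac{d\,n^{d-1}}{(n-2)_{d-1}}\ge d. \]
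Conditionally on $\bX$, the term $M$ is constant, $R$ has degree at most $d$, and $L$ is the
statistic \eqref{e:L} of the Hoeffding matrix $\bxi(j,p)\coloneqq c\,a_j(Y_p-\overline Y)$. By
\eqref{e:ibp}, the conditional variance of $L$ is
\[ V=\frac{\sigma_1^2}{\delta_1}\Big(\frac1n\sum_{p=1}^nY_p^2-\overline Y^2\Big),
\qquad\text{where}\quad
\sigma_1^2\coloneqq\frac{nc^2}{n-1}\Big(1-\frac{T^2}n\Big)\delta_1\ge\frac34\,c^2\delta_1. \]
In particular,
\[ \big\|V/\sigma_1^2-1\big\|_1\le\varepsilon\coloneqq\frac{\osc(\bX)+B}{\delta_1}. \]

We claim that for every $z\in\R$, with $\Lambda\coloneqq\sum_{j,p}|\bxi(j,p)|^3$,
\begin{equation}\label{e:cond}
\Big|\Pp(S\le z\,|\,\bX)-\Phi\Big(\frac{z-M}{\sigma_1}\Big)\Big|
\le\frac43\Big|\frac V{\sigma_1^2}-1\Big|+\frac{2^{13}\Lambda}{n\sigma_1^3}
+\frac{8\sqrt d}{\sigma_1}\,\E[R^2\,|\,\bX]^{1/2}.
\end{equation}
If $V<\sigma_1^2/4$, the first term on the right exceeds $1$. If $V\ge\sigma_1^2/4$, apply
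Theorem~\ref{t:low} to $(L+R)/\sqrt V$, and then \eqref{e:g1} with $a=\sqrt V$ and $b=\sigma_1$.
This proves the claim. Taking expectations in \eqref{e:cond} and using \eqref{e:g2}, we obtain
\begin{equation}\label{e:first}
d_K\big(S,\N(0,\sigma_1^2)\big)\le\frac43\,\varepsilon+\frac{\|M\|_2^2}{8\sigma_1^2}
+\frac{2^{13}\,\E[\Lambda]}{n\sigma_1^3}+\frac{8\sqrt d}{\sigma_1}\,\|R\|_2.
\end{equation}

Next we pass from $\sigma_1$ to $\sigma=\|S\|_2$. We have $\big|\sigma-\|M+L\|_2\big|\le\|R\|_2$,
and $\|M+L\|_2^2=\|M\|_2^2+\E[V]$ because $\E[L\,|\,\bX]=0$. By \eqref{e:g1} and the inequality
$|x-1|\le|x^2-1|$ for $x\ge0$,
\begin{equation}\label{e:second}
d_K\big(\N(0,\sigma^2),\N(0,\sigma_1^2)\big)\le\frac12\Big|\frac\sigma{\sigma_1}-1\Big|
\le\frac12\Big(\varepsilon+\frac{\|M\|_2^2}{\sigma_1^2}+\frac{\|R\|_2}{\sigma_1}\Big).
\end{equation}

Now add \eqref{e:first} and \eqref{e:second}, and recall that
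$\sigma_1^2\ge\frac34c^2\delta_1\ge\frac34d^2\delta_1$. There are four kinds of terms.
\begin{enumerate}
\item[(i)] The terms with $\varepsilon$ contribute at most $2(\osc(\bX)+B)/\delta_1$.
\item[(ii)] Since $T^2\le1+\max\{T^2-1,0\}$, Lemma~\ref{l:mean} shows that the terms with $M$
contribute
\[ \frac{5\|M\|_2^2}{8\sigma_1^2}\le\frac{T^2\|\overline X\|_2^2}{d^2\delta_1}
\le\frac{2B}{\delta_1}+\frac{|\delta_0|\,|T^2-1|}{d^2\delta_1}+\frac{2T^2}n. \]
\item[(iii)] Minkowski's inequality gives $\sum_j|a_j|^3\le8\sum_j|t_j|^3$ and
$\|Y_p-\overline Y\|_3^3\le8K$. As $c^3/\sigma_1^3\le2\delta_1^{-3/2}$, the term with $\Lambda$
contributes at most $2^{20}K\delta_1^{-3/2}\sum_j|t_j|^3$.
\item[(iv)] The terms with $R$ contribute
$(8\sqrt d+\frac12)\|R\|_2/\sigma_1\le10\,\|R\|_2/\sqrt{d\,\delta_1}$. Here
$\|R\|_2=\|\langle\brho,\bX\rangle\|_2$, which is bounded in Lemma~\ref{l:rho}.
\end{enumerate}
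The sum of these four contributions is at most the asserted bound.\qed

\subsection{Deduction of Theorem \ref{t:DT}}\label{ss:end}

We first check that the quantities under the square roots in $E_3$ are nonnegative; compare
\cite[Fact 1.3]{DT}.

\begin{fact}\label{f:Sigma}
If $n\ge8d$, then $\Sigma_s\ge-2d\,2^d/n$ for every $s\in[d]$.
\end{fact}

\begin{proof}
Let $m\coloneqq\lfloor n/d\rfloor-2$, so that $m-1\ge n/(2d)$. Choose points $p_r^0,p_r^1$ for
$r\in[s]$ and tuples $g_1,\dots,g_m\in[n]^{d-s}$, with no element of $[n]$ used twice. Set
\[ H_k\coloneqq\sum_{e\in\{0,1\}^s}(-1)^{e_1+\dots+e_s}X_{(p_1^{e_1},\dots,p_s^{e_s},g_k)}. \]
Then $\E[H_k^2]\le4^s$, and $\E[H_kH_l]=2^s\Sigma_s$ for $k\ne l$. Hence
$0\le\|\sum_kH_k\|_2^2\le m4^s+m(m-1)2^s\Sigma_s$.
\end{proof}

Assume \eqref{e:nondeg}. Since $\delta_1\le1$, we have $\kappa/n\le1$, and so
$\delta_1\ge(\kappa/n)^\alpha\ge\kappa/n\ge4d^2/n$. Thus Theorem~\ref{t:sharp} applies. By
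\eqref{e:nondeg} and Lemma~\ref{l:mean},
\[ \frac{\osc(\bX)}{\delta_1}\le\osc(\bX)^{1-\alpha},\qquad
\frac B{\delta_1}\le B^{1-\alpha}\le\Big(|\delta_0|+\frac{2d^2}n\Big)^{1-\alpha}
\le|\delta_0|^{1-\alpha}+\frac{2d^2}{n^{1-\alpha}}. \]
As $8d^2\le6\kappa$ and $T^2=\sn{\bth}_0^2$, the first three terms in Theorem~\ref{t:sharp} add
up to at most $E_1$. The fourth is at most $E_2$. Finally, $n\ge\kappa\ge8d$, so
Fact~\ref{f:Sigma} gives $\Sigma_s^+\le\Sigma_s+16d^22^d/n$. Since $10\sqrt d\le3\kappa$ and the
square root is subadditive, the fifth term is at most $E_3$. This proves
Theorem~\ref{t:DT}.\qed

\end{document}
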